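# A short proof of the Scott–Wilmer theorem on hypergraphs of bounded disjointness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scott and Wilmer proved that if every edge of a $k$-uniform hypergraph is disjoint from at least $R(k)$ and at most $s$ edges, and $s$ is large, then there are at most $(s+1)\binom{2k-2}{k-1}$ edges. They also determined the extremal hypergraphs. We give a one-page proof of the full theorem, with smaller constants, whose only tool is Bollobás's classical set-pair theorem. One further lemma shows that $R(k)$ can be replaced by $1$, as Scott and Wilmer conjectured.

## 1. Introduction

A *$k$-graph* is a finite family of distinct $k$-element sets, called *edges*. A set *misses* another set if the two are disjoint, and *meets* it otherwise. A $k$-graph is *$[a,b]$-almost intersecting* if every edge misses at least $a$ and at most $b$ edges. Throughout, $k\ge2$ and

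$$N=\binom{2k-2}{k-1},\qquad R=(2kN)^{2k}.$$

Let $S$ be a set of size $2k-2$. To each $X\in\binom S{k-1}$ assign a set $f(X)$ of $s+1$ points outside $S$, in such a way that $f(X)=f(S\setminus X)$. Put

$$\mathcal M_f=\Big\{X\cup\{x\}: X\in\tbinom S{k-1},\ x\in f(X)\Big\}.$$

This $k$-graph has $(s+1)N$ edges. The edge $X\cup\{x\}$ misses exactly the $s$ edges $(S\setminus X)\cup\{y\}$ with $y\in f(X)\setminus\{x\}$.

### Previous results

Gerbner, Lemons, Palmer, Patkós and Szécsi [2] showed that an $[s,s]$-almost intersecting $k$-graph has at most $s\binom{2ks}{ks}$ edges. They settled the case $k=2$ and conjectured that the maximum is $(s+1)N$ for every $k$ and large $s$. With Pálvölgyi [3], they improved the upper bound to $(2s-1)\binom{2k}k$.

Scott and Wilmer [6] obtained the bound $s\binom{2k}{k}$ for all $s\ge1$. Their main theorem [6, Theorem 3.1] proves the conjecture in a stronger form, which we state with our constants.

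**Theorem 1.** *Let $k\ge2$ and $s\ge4(R+k)$. Every $[R,s]$-almost intersecting $k$-graph has at most $(s+1)N$ edges. Equality holds exactly for the $k$-graphs $\mathcal M_f$.*

In [6] the theorem is proved for $k\ge3$, with $10^kk^{2k}64^{k^2}$ in place of $R$, and for $s>2\cdot160^kk^{2k}64^{k^2}$. Our $R$ is at most $k^{2k}16^{k(k-1)}$, so Theorem 1 contains that statement.

The proof in [6] is the only one I know of. It uses the Erdős–Rado sunflower lemma to split most of the hypergraph into sunflowers, and builds an auxiliary multihypergraph from their cores. It bounds this multihypergraph using a greedy algorithm and the skew set-pair theorem. A stability analysis of the algorithm then determines the disjointness graph of the multihypergraph. Finally, the equality case of Bollobás's theorem produces $S$, and a direct count finishes the proof.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It uses no sunflowers, no multihypergraphs, no skew set-pair theorem and no stability analysis of the disjointness graph. We delete the vertices of low degree and apply Bollobás's theorem once, to a minimal cover. A single union bound gives both equality in Bollobás's theorem and the estimate needed at the end.

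Two ideas are kept from [6]: finding $S$ through the equality case of Bollobás's theorem, and the closing count. Obtaining set pairs from a minimal cover is a standard device; see [1, 8].

The proof also extends to give the following.

**Theorem 2.** *Let $k\ge 2$ and $s\ge4(R+k)$. Let $\mathcal F$ be a $k$-graph in which every edge misses at most $s$ edges.*

*(a) If every edge misses some edge, then $|\mathcal F|\le(s+1)N$. Equality holds exactly for the $k$-graphs $\mathcal M_f$.*

*(b) If every $(k-1)$-subset of an edge misses some edge, then $|\mathcal F|\le(s+1)N+\binom{2k-2}k$. Equality holds exactly for the $k$-graphs $\mathcal M_f\cup\binom Sk$.*

Part (a) proves Conjecture 5.1 of [6]. For large $s$, part (b) solves Problem 5.2 of [6] and proves the two conjectures stated after it. Scott and Wilmer proved both parts for $k=2,3$, with better thresholds for $s$. To my knowledge the cases $k\ge4$ are new. Our threshold for $s$ is still $2^{O(k^2)}$, so we do not settle their question of whether a polynomial threshold suffices.

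Theorem 2 is proved in Section 3, which is not needed for Theorem 1.

## 2. Proof of Theorem 1

Pairs of finite sets $(A_1,B_1),\dots,(A_m,B_m)$ form a *Bollobás system* if $A_i$ misses $B_j$ exactly when $i=j$.

**Bollobás's theorem** [1]. *Let $a\ge1$. If all sets in a Bollobás system of $m$ pairs have size at most $a$, then $m\le\binom{2a}a$. If equality holds, then $A_1,\dots,A_m$ are all the $a$-subsets of a set of size $2a$.*

The short standard proof, including the equality case, is recalled in the appendix.

Let $\mathcal F$ be an $[R,s]$-almost intersecting $k$-graph with $n$ edges. We may assume $n\ge sN$.

**Step 1: delete the vertices of low degree.** Let $H$ be the set of vertices lying in more than $n/(4kN^2)$ edges. The degrees sum to $kn$, so $|H|<(2kN)^2$. Hence fewer than $R$ edges are contained in $H$. Call the other edges *outer*.

The *trace* of an edge $E$ is $E\cap H$. An edge that misses this trace either misses $E$ or contains a vertex of $E\setminus H$. So each trace misses at most

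$$s+k\cdot\frac n{4kN^2}\le\frac nN+\frac n{4N^2}$$

edges. Given fewer than $N$ traces, the number of edges meeting all of them is therefore at least

$$n-(N-1)\Big(\frac nN+\frac n{4N^2}\Big)\ge\frac{3n}{4N}\ge\frac{3s}4\ge\frac s2+k+R.$$

Discarding the edges contained in $H$, we obtain:

> **(1)** Given fewer than $N$ traces, more than $s/2+k$ outer edges meet all of them.

**Step 2: find $S$.** Call the trace of an outer edge a *core*. A core has at most $k-1$ vertices. Every edge misses at least $R$ edges, and hence misses an outer edge. Consequently:

> **(2)** Every core misses some core.

So we can choose a minimal family of cores $A_1,\dots,A_m$ such that every core misses some $A_i$. Then every outer edge misses some $A_i$, because its trace does and $A_i\subseteq H$. By (1), $m\ge N$.

By minimality, for each $i$ there is a core $B_i$ that misses $A_i$ and no other $A_j$. The pairs $(A_i,B_i)$ form a Bollobás system of sets of size at most $k-1$. Hence $m=N$, and the $A_i$ are all the $(k-1)$-subsets of a set $S$ of size $2k-2$.

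**Step 3: count.** For $X\in\binom S{k-1}$ let

$$f(X)=\{x\notin S: X\cup\{x\}\in\mathcal F\}.$$

By (1), more than $s/2+k$ outer edges meet all the $A_i$ other than $S\setminus X$. Such an edge $E$ misses some $A_i$, so $S\setminus X$ is the one and only $(k-1)$-subset of $S\setminus E$. This means that $E\cap S=X$. Thus

$$|f(X)|>s/2+k\qquad\text{for every }X\in\tbinom S{k-1}.$$

An edge that misses $X$ therefore misses more than $s/2$ of the edges $X\cup\{x\}$ with $x\in f(X)$. So no edge misses two different sets $X$. In other words, every edge has at least $k-1$ vertices in $S$. It follows that exactly $\sum_X|f(X)|$ edges are not contained in $S$.

Take any $y$ in the nonempty set $f(S\setminus X)$. The edge $(S\setminus X)\cup\{y\}$ misses $X\cup\{x\}$ for every $x\in f(X)\setminus\{y\}$, so $|f(X)\setminus\{y\}|\le s$. Hence $|f(X)|\le s+1$, with equality only if $f(S\setminus X)\subseteq f(X)$. Summing over $X$ gives:

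> **(3)** At most $(s+1)N$ edges are not contained in $S$. If equality holds, then $f(X)=f(S\setminus X)$ has size $s+1$ for every $X$, and these edges form $\mathcal M_f$.

Finally, an edge contained in $S$ would meet every edge, since $k+(k-1)>|S|$. So there is no such edge, and (3) proves the theorem. ∎

## 3. Proof of Theorem 2

Section 2 used the lower bound on the number of missed edges only for (2) and in its last paragraph. The next lemma lets us prove (2) under the weaker hypotheses of Theorem 2.

Its proof uses Lovász's exterior algebra method [5] and a projection idea from a later paper of Scott and Wilmer [7]. The lemma can also be deduced from the weighted skew set-pair inequality of [7], but a direct proof is short.

**Lemma 3.** *Let $(A_i,B_i)_{i=1}^q$ and $(T_j,L_j)_{j=1}^p$ be Bollobás systems, where $q\ge0$ and $p\ge1$. Suppose that $|A_i|,|B_i|,|L_j|\le k-1$ and $|T_j|\le k$ for all $i,j$. Suppose also that every $L_j$ meets all of the sets $A_1,\dots,A_q$, $B_1,\dots,B_q$, $L_1,\dots,L_p$. Then $p+q<N$.*

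*Proof.* Pad the listed sets with new points, using each new point only once, so that all the size bounds are attained. This preserves the hypotheses.

Assign to each point a generic vector in $\mathbb R^{2k-1}$. Then any $2k-1$ of the vectors are linearly independent, and any $2k-2$ remain independent after any one coordinate is deleted. For a set $X$, let $w(X)$ be the wedge product of its vectors, taken in some fixed order.

We have $w(T_i)\wedge w(L_j)\ne0$ exactly when $i=j$. So $w(L_1),\dots,w(L_p)$ are linearly independent in $\bigwedge^{k-1}\mathbb R^{2k-1}$. Write their standard coordinates as the rows of a matrix, whose columns are indexed by the $(k-1)$-subsets of $\{1,\dots,2k-1\}$. Choose $p$ independent columns. Each index set omits $k$ of the $2k-1$ indices. Hence some index $c$ is omitted by more than $p/2$ of the chosen index sets.

Delete coordinate $c$ from all the vectors, and write $w'(X)$ for the resulting wedge products. The columns whose index sets omit $c$ give the coordinates of the $w'(L_j)$. Therefore

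$$U=\operatorname{span}\{w'(L_1),\dots,w'(L_p)\}\quad\text{satisfies}\quad\dim U>p/2.$$

The wedge product is a nondegenerate bilinear form on the $N$-dimensional space $\bigwedge^{k-1}\mathbb R^{2k-2}$. For $(k-1)$-sets $X$ and $Y$, the elements $w'(X)$ and $w'(Y)$ are orthogonal exactly when $X$ meets $Y$. So $U^\perp$ contains $U$ and all the $w'(A_i)$.

Moreover, the $w'(A_i)$ are linearly independent modulo $U$. Indeed, $w'(B_i)$ is orthogonal to $U$ and to every $w'(A_j)$ with $j\ne i$, but not to $w'(A_i)$. Hence

$$\dim U+q\le\dim U^\perp=N-\dim U,$$

and so $p+q<2\dim U+q\le N$. ∎

*Proof of Theorem 2.* The hypothesis of (a) implies that of (b), so assume the latter. We may assume $|\mathcal F|\ge sN$. Step 1 applies unchanged and gives (1). Define cores as in Step 2.

Suppose that (2) fails. Call a core *lonely* if it meets every core, so that at least one lonely core exists. Every core lies in a $(k-1)$-subset of an edge. It therefore misses some edge, and hence some trace. So we can choose:

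- a minimal family of traces $T_1,\dots,T_p$ such that every lonely core misses some $T_j$;
- a minimal family of cores $A_1,\dots,A_q$ such that every core that is not lonely misses some $A_i$.

Here $p\ge1$. Every core, and hence every outer edge, misses one of these $p+q$ traces. By (1), $p+q\ge N$.

By minimality, there are lonely cores $L_j$ and cores $B_i$ such that $(T_j,L_j)_{j=1}^p$ and $(A_i,B_i)_{i=1}^q$ are Bollobás systems. Each $L_j$ meets every core, so Lemma 3 gives $p+q<N$. This contradiction proves (2).

The argument of Section 2 from (2) to (3) now applies unchanged. It shows that every edge has at least $k-1$ vertices in $S$, and that (3) holds.

In case (a), no edge is contained in $S$, since it would meet every edge. So (3) proves (a).

In case (b), at most $\binom{2k-2}k$ edges are contained in $S$. So (3) gives the stated bound, with equality only if $\mathcal F=\mathcal M_f\cup\binom Sk$.

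Conversely, this $k$-graph satisfies the hypotheses of (b). Its edges inside $S$ miss no edge, and its other edges miss exactly $s$ edges. Any $(k-1)$-set $Y$ misses some $X\in\binom S{k-1}$. It then misses the edge $X\cup\{x\}$ for each $x$ in the nonempty set $f(X)\setminus Y$. ∎

In the last paragraph $Y$ was not required to lie in an edge. So the maximum size and the extremal $k$-graphs are the same under the stronger hypothesis that no set of $k-1$ vertices meets all edges. This is the setting of [6, Problem 5.2].

## Appendix: proof of Bollobás's theorem

This is the usual permutation argument (see Katona [4]), included to make the paper self-contained.

Order the union of all the sets uniformly at random. Say that an order has *type $i$* if every point of $A_i$ precedes every point of $B_i$. This event has probability

$$\binom{|A_i|+|B_i|}{|A_i|}^{-1}\ge\binom{2a}a^{-1},$$

with equality only if $|A_i|=|B_i|=a$. No order has two types $i\ne j$, since a point of $A_i\cap B_j$ and a point of $A_j\cap B_i$ would each precede the other. Hence $m\le\binom{2a}a$.

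Suppose that equality holds. Then all the sets have size $a$, and every order has a type. Fix $i$, $x\in A_i$ and $y\in B_i$. Take an order that ends with $x$, then $y$, then the rest of $B_i$. It has type $i$.

Swapping $x$ and $y$ gives an order of some type $j\ne i$. The original order did not have type $j$, so $y\in A_j$ and $x\in B_j$. Thus $B_j$ consists of the $a$ points after $y$ in the new order, that is, $B_j=(B_i\setminus\{y\})\cup\{x\}$. By symmetry, $A_l=(A_i\setminus\{x\})\cup\{y\}$ for some $l$. Since $A_l$ misses $B_j$, we have $l=j$.

So the system is closed under exchanging a point of $A_i$ with a point of $B_i$. It therefore contains all $\binom{2a}{a}$ ordered partitions of $A_1\cup B_1$ into two $a$-sets, and these account for all $m$ pairs. ∎
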